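\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Or}{\mathcal O}
\newcommand{\Jm}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\tu}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Smal}{\Pi^s_{\rho/2}(\tu G)}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Genuine Small Representations via Principal Series]{Genuine Small Representations of a Split Double Cover via Principal Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tu G$ be the nonlinear double cover of the split real form of a simply connected, simply laced, simple complex group. Tsai proved that in many cases the genuine irreducible representations of $\tu G$ with infinitesimal character $\rho/2$ and maximal $\tau$-invariant are classified by their central characters and real associated varieties. We give a short proof. An argument in rank one shows, for all types at once, that each of these representations is a translate of a pseudospherical Langlands quotient. It follows that the classification holds exactly when the weight lattice modulo the root lattice has no element of order $4$.
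\end{abstract}

\maketitle

\section{Introduction}

Let $G_\C$ be a simply connected simple complex Lie group of type $A_{n-1}$ ($n\ge2$), $D_n$ ($n\ge4$) or $E_n$, with weight lattice $P$ and root lattice $R$. Let $G$ be its split real form and $\tu G$ the connected double cover of $G$. A representation of $\tu G$ is \textit{genuine} if the nontrivial element $-1$ of the kernel of $\tu G\to G$ acts as minus the identity. We call an irreducible genuine Harish-Chandra module \textit{small} if it has infinitesimal character $\rho/2$ and maximal $\tau$-invariant, and we write $\Smal$ for the set of these.

The small representations share one complex associated variety $\overline\Or$. Let $P_\Or(\tu G)$ be the set of pairs consisting of a genuine character of $Z(\tu G)$ and a real form of $\Or$. Tsai \cite{Ts1} studied the map
\[
\xi:\Smal\longrightarrow P_\Or(\tu G),\qquad X\longmapsto(\chi_X,\AV(X)),
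\]
which records the central character and the real associated variety. The main theorem of \cite{Ts1} says that $\xi$ is bijective in type $A_{n-1}$ with $4\nmid n$ and in type $D_{2m}$, and surjective in types $E_6$ and $E_8$. Our aim is a simpler proof of that theorem.

We know of two earlier approaches to these representations.
\begin{enumerate}
\item[1.] In \cite{Ts1} they are constructed by Cayley transforms and counted in the coherent continuation representation. The count runs through the Cartan subgroups type by type, and needs a Hecke algebra calculation in type $D$. The map $\xi$ is then read off from the $K$-type formulas of \cite{Luc} and \cite{LS}. The counting method is applied to other spin groups in \cite{BT} and to type $E$ in \cite{Ts2}.
\item[2.] Losev and Yu \cite{LY} use $W$-algebras and quantized local systems to study Harish-Chandra modules attached to orbits whose boundary has codimension at least $4$. Their theory is much more general, but this hypothesis fails for $\Or$ in type $A_{2m-1}$.
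\end{enumerate}
The proof below uses no Cayley transforms, coherent continuation, Springer correspondence or $K$-type formulas. It is organized as follows.

Section 2 states the general results that we quote. None of them is taken from the papers just mentioned. In Section 3 we embed a small representation in a principal series, and observe that no simple root can be integral on the parameter. Otherwise a genuine module for the metaplectic cover of $SL(2,\R)$ would have a nonzero finite dimensional quotient. The remaining parameters form a set $\Lambda$, in bijection with the $2$-torsion subgroup of $P/R$. Write $J(\delta)$ for the pseudospherical Langlands quotients at $\rho/2$; there is one for each genuine central character.

\begin{theorem}\label{t:class}
The small representations of $\tu G$ are exactly the modules $\psi_{\rho/2}^{\mu}J(\delta)$, where $\mu\in\Lambda$ and $\psi_{\rho/2}^\mu$ is the translation functor from $\rho/2$ to $\mu$.
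\end{theorem}

In Section 4 we match the $J(\delta)$ with the real forms of $\Or$. Only here do we argue by type, mainly by consulting the tables of nilpotent orbits. Translation preserves the associated variety and shifts the central character in an evident way, so in Section 5 we obtain the main theorem.

\begin{theorem}\label{t:main}
The map $\xi$ is well defined, and it is bijective if and only if $P/R$ has no element of order $4$. In particular, $\xi$ is bijective if $G$ has type
\textup{(a)} $A_{n-1}$ with $4\nmid n$;
\textup{(b)} $D_{2m}$;
\textup{(c)} $E_6$, $E_7$ or $E_8$.
\end{theorem}

This contains Tsai's theorem, and also the statement for type $E$ conjectured in \cite{Ts1}. The list of small representations in type $E$ is already in \cite{Ts2}.

Several ideas come from \cite{Ts1}: producing small representations from $J(\delta)$ by translation, the subsets of the Dynkin diagram in Lemma \ref{l:Lambda}, the action of outer automorphisms, and the use of Vogan's irreducibility criterion. The key Lemma \ref{l:key} is a real analogue of the fact that the $p$-adic theta representations of Kazhdan and Patterson \cite{KP} have a single exponent.

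\section{Invariants and Translation Functors}

Let $\mf g=\mf n^-\oplus\mf h\oplus\mf n$ be the complexified Lie algebra of $G$, with real Chevalley generators $e_\alpha,f_\alpha$, roots $\Delta\supset\Delta^+$ and Weyl group $W$. We identify roots with coroots, and $\mf g^*$ with $\mf g$. Let $\sigma$ be the anti-automorphism of $U(\mf g)$ which fixes $\mf h$ and exchanges $e_\alpha$ with $f_\alpha$. Then $\theta=-\sigma|_{\mf g}$ is a Cartan involution, giving $\mf g=\mf k\oplus\mf p$ and a maximal compact subgroup $K$. Put $A=\exp\mf h_\R$ and $M=Z_K(A)$. A tilde denotes inverse image in $\tu G$. From now on
\[
\lambda=\rho/2 .
\]

\subsection{Primitive ideals and the $\tau$-invariant}
For $\mu\in\mf h^*$ let $\Delta(\mu)$ be the set of roots $\beta$ with $\la\mu,\beta\ra\in\Z$. Its Weyl group is
\[
W(\mu)=\{w\in W\mid w\mu-\mu\in R\}.
\]
A regular weight $\mu$ is \textit{integrally dominant} if it is positive on $\Delta(\mu)\cap\Delta^+$. Let $V(\mu)$ be the Verma module of highest weight $\mu-\rho$, and $L(\mu)$ its irreducible quotient. The $\tau$-invariant of an irreducible module is that of its annihilator.

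\begin{theorem}[see \cite{D}, \cite{J}, \cite{V1}, \cite{GJ}]\label{t:prim}
\leavevmode
\begin{enumerate}
\item Exactly one primitive ideal $\Jm$ with infinitesimal character $\lambda$ has maximal $\tau$-invariant, and it contains all the others. For $\mu\in W\lambda$, we have $\Ann L(\mu)=\Jm$ if and only if $\mu$ is integrally dominant.
\item $\AV(\Jm)$ is the closure of a nilpotent orbit $\Or$ of dimension $|\Delta|-|\Delta(\lambda)|$. The other primitive ideals with infinitesimal character $\lambda$ have associated varieties of larger dimension.
\item $L(\lambda)=V(\lambda)/\sum_\beta V(s_\beta\lambda)$, where $\beta$ runs over the simple roots of $\Delta(\lambda)$.
\end{enumerate}
\end{theorem}

Part (3) also follows from (1). Translation to the $\beta$-wall kills $V(\lambda)/V(s_\beta\lambda)$, so every composition factor of the quotient in (3) has maximal $\tau$-invariant and must be $L(\lambda)$. Since $\sigma$ fixes the center of $U(\mf g)$ pointwise, (1) also gives $\sigma(\Jm)=\Jm$.

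\subsection{Associated varieties}

\begin{theorem}[\cite{V2}]\label{t:vogan}
Let $X$ be an irreducible Harish-Chandra module with $\AV(\Ann X)=\overline{\Or'}$. Then $\AV(X)$ is a union of closures of $K_\C$-orbits in $\Or'\cap\mf p$, each of dimension $\frac12\dim\Or'$. If the boundary of $\Or'$ has complex codimension at least $4$, only one orbit occurs.
\end{theorem}

We identify the $K_\C$-orbits in $\Or\cap\mf p$ with the real forms of $\Or$ by the Sekiguchi correspondence. For an irreducible genuine $X$ with infinitesimal character $\lambda$, the two theorems give
\begin{equation}\label{e:small}
X\text{ is small}\iff\Jm X=0\iff\dim\AV(X)\le\tfrac12\dim\Or .
\end{equation}

\subsection{Genuine central characters}\label{s:center}
We use two facts about the cover, both valid because $G$ is simply laced (see \cite{ABPTV}).
\begin{enumerate}
\item[(C1)] The inverse image of each root subgroup $SL(2,\R)$ is the metaplectic group $Mp(2,\R)$. Thus $\exp2\pi(e_\alpha-f_\alpha)=-1$ in $\tu G$.
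\item[(C2)] $Z(\tu M)=Z(\tu G)$ is the inverse image of $Z(G)$. Taking the central character, $\delta\mapsto\chi_\delta$, is a bijection from the irreducible genuine representations of $\tu M$ to the genuine characters of $Z(\tu G)$.
\end{enumerate}
The letter $\delta$ will always denote such a representation of $\tu M$, acting on a space $E_\delta$.

A weight $\gamma\in P$ defines a character of $\tu M$ with values $\pm1$, which we also denote by $\gamma$. As $Z(G)=\operatorname{Hom}(P/R,\pm1)$, the group $P/(2P+R)$ acts simply transitively on the genuine central characters. So the number of representations $\delta$ is
\[
p=|P/(2P+R)| .
\]
By (C2), $w\delta\cong\delta$ for $w\in W$, and $\delta\otimes\gamma\cong\delta$ for $\gamma\in R$.

\subsection{Translation functors}
Let $\mu$ and $\nu$ be regular and integrally dominant, with $\nu-\mu\in P$. Let $F$ be the irreducible finite dimensional module with extreme weight $\nu-\mu$. Define $\psi_\mu^\nu X$ to be the summand of $X\otimes F$ with generalized infinitesimal character $\nu$.

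\begin{theorem}[\cite{BG}, Theorem 4.1]\label{t:trans}
The functor $\psi_\mu^\nu$ is an equivalence from the modules with generalized infinitesimal character $\mu$ to those with generalized infinitesimal character $\nu$. Its inverse is $\psi_\nu^\mu$.
\end{theorem}

Note that $\psi^\nu_\mu$ need not be the identity when $\nu\in W\mu$. If $X$ is an irreducible Harish-Chandra module with infinitesimal character $\mu$, then $Y=\psi_\mu^\nu X$ is irreducible, and
\begin{equation}\label{e:inv}
\chi_Y=\chi_X\otimes(\nu-\mu),\qquad \AV(Y)=\AV(X).
\end{equation}
Indeed, the center acts on $F$ by $\nu-\mu$. Also $\AV(Y)\subseteq\AV(X\otimes F)=\AV(X)$, and the inverse functor gives the opposite inclusion.

\section{The Set $\Smal$}

\subsection{Genuine principal series}
Let $I(\delta,\mu)$ be the space of $\tu K$-finite functions $f:\tu G\to E_\delta$ such that
\[
f(mang)=a^{\mu-\rho}\delta(m)f(g)\qquad(m\in\tu M,\ a\in A,\ n\in N^-),
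\]
with the action given by right translation. It has infinitesimal character $\mu$. Its $\tu K$-multiplicities are finite and independent of $\mu$. Hence a homomorphism $I(\delta,\mu)\to I(\delta,\nu)$ is injective if and only if it is surjective. We recall three standard facts (see \cite{W} and \cite[Chapter IV]{BW}).
\begin{enumerate}
\item[(P1)] (Frobenius reciprocity) Evaluation at $1$ identifies the $(\mf g,\tu K)$-maps $X\to I(\delta,\mu)$ with the $\tu M$-maps $X\to E_\delta$ which vanish on $\mf n^-X$ and transform under $\mf h$ by $\mu-\rho$.
\item[(P2)] (Casselman) Every irreducible genuine Harish-Chandra module embeds in some $I(\delta,\mu)$.
\item[(P3)] (Langlands) $I(\delta,\lambda)$ has a unique irreducible submodule $J(\delta)$, and this occurs only once as a composition factor.
\end{enumerate}
We induce from the opposite Borel subgroup, so $J(\delta)$ is the Langlands quotient denoted $J(\tu\delta,\rho/2)$ in \cite{Ts1}.

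The algebraic dual $X^*$ of a $\mf g$-module is a $\mf g$-module under $(u\varphi)(x)=\varphi(\sigma(u)x)$. For $\ell\in E_\delta^*$ define $\varphi_\ell\in I(\delta,\mu)^*$ by
\[
\varphi_\ell(f)=\ell(f(1)).
\]
By (P1), $\varphi_\ell$ is killed by $\mf n$ and has weight $\mu-\rho$, and on any nonzero submodule of $I(\delta,\mu)$ some $\varphi_\ell$ is nonzero.

\subsection{The pseudospherical representations are small}

\begin{lemma}\label{l:noniso}
If $w\in W$ and $w\ne1$, then $I(\delta,w\lambda)\not\cong I(\delta,\lambda)$.
\end{lemma}

\begin{proof}
Since $\lambda$ is strictly dominant, the standard intertwining integral $\mathcal A:I(\delta,w\lambda)\to I(\delta,\lambda)$ converges and is nonzero, and it factors according to a reduced expression for $w^{-1}$ (see \cite{KS}). Its last factor $I(\delta,s_\alpha\lambda)\to I(\delta,\lambda)$, with $\alpha$ simple, is induced from the Levi subgroup attached to $\alpha$. On the subgroup $Mp(2,\R)$, the inducing map is a direct sum of intertwining operators into genuine principal series with parameter $\la\lambda,\alpha\ra=\frac12$. Such a principal series has weights $\pm(\frac12+2\Z)$ under the compact torus. The image is its Langlands submodule, the even half of a Weil representation, with weights $\pm(\frac12+2\Z_{\ge0})$. So $\mathcal A$ is not surjective, and hence not injective.

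If the two modules were isomorphic, $I(\delta,\lambda)$ would have an endomorphism with nonzero kernel and nonzero image. Both would contain $J(\delta)$, contradicting the multiplicity one in (P3).
\end{proof}

\begin{proposition}\label{p:exist}
Each $J(\delta)$ is small.
\end{proposition}

\begin{proof}
Let $\beta$ be a simple root of $\Delta(\lambda)$. Choose $u_\beta\in U(\mf n^-)$ carrying the highest weight vector of $V(\lambda)$ to that of $V(s_\beta\lambda)$. Its weight $\gamma=s_\beta\lambda-\lambda$ lies in $R$. Each $u_\beta\varphi_\ell\in I(\delta,\lambda)^*$ is killed by $\mf n$ and has weight $s_\beta\lambda-\rho$. Moreover, $f\mapsto(\sigma(u_\beta)f)(1)$ is an $\tu M$-map into $\delta\otimes\gamma\cong\delta$. So (P1) provides a homomorphism
\[
\mathcal D:I(\delta,\lambda)\longrightarrow I(\delta\otimes\gamma,s_\beta\lambda)\cong I(\delta,s_\beta\lambda),
\qquad(\mathcal Df)(1)=(\sigma(u_\beta)f)(1).
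\]
By Lemma \ref{l:noniso} it is not bijective, and hence not injective. Therefore it kills $J(\delta)$, so every $u_\beta\varphi_\ell$ vanishes on $J(\delta)$.

Choose $\ell$ with $\varphi_\ell\neq0$ on $J(\delta)$. By Theorem \ref{t:prim}(3), this restriction generates a copy of $L(\lambda)$ in $J(\delta)^*$. Since $\sigma(\Jm)=\Jm$ kills $L(\lambda)$, the functional $\varphi_\ell$ vanishes on the submodule $\Jm J(\delta)$. This submodule is then proper, and so is zero. Now apply \eqref{e:small}.
\end{proof}

\subsection{Parameters and the Dynkin diagram}
Define
\[
\Lambda=\{\mu\in W\lambda\mid\mu\text{ is integrally dominant and }\mu-\lambda\in P\}.
\]

\begin{lemma}\label{l:Lambda}
The map $\mu\mapsto\mu-\lambda+R$ is a bijection from $\Lambda$ to the $2$-torsion subgroup of $P/R$.
\end{lemma}

\begin{proof}
We have $2(w\lambda-\lambda)=w\rho-\rho\in R$. If $\mu,\mu'\in\Lambda$ are congruent modulo $R$, they are conjugate under $W(\mu)$, and hence equal by dominance.

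A $2$-torsion class has a representative $\omega=-\frac12\sum_{\alpha\in S}\alpha$, where $S$ is a set of simple roots. Since $\omega\in P$, each node of the Dynkin diagram has an even number of neighbors in $S$. A forest with an edge has a node of degree one, so no two nodes of $S$ are adjacent. Hence $\lambda+\omega=(\prod_{\alpha\in S}s_\alpha)\lambda$. The only positive roots on which this weight is negative are those in $S$, where its value is $-\frac12$. Thus $\lambda+\omega\in\Lambda$.
\end{proof}

For $\mu\in\Lambda$ we have the usual formula
\begin{equation}\label{e:ps}
\psi_\mu^\lambda I(\delta,\mu)\cong I(\delta\otimes(\lambda-\mu),\lambda).
\end{equation}
To see this, filter $I(\delta,\mu)\otimes F$ with subquotients $I(\delta\otimes\gamma,\mu+\gamma)$, where $\gamma$ runs over the weights of $F$. If $\mu+\gamma=w\lambda$, then $w\lambda-\lambda\in R$, so $w\in W(\lambda)$. For $w\ne1$, dominance gives $|\gamma|=|w\lambda-\mu|>|\lambda-\mu|$, which is impossible. So only the extreme weight $\lambda-\mu$ contributes.

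\subsection{Exhaustion}
The next lemma takes the place of the counting arguments in \cite{Ts1} and \cite{Ts2}.

\begin{lemma}\label{l:key}
If a small representation $X$ embeds in $I(\delta,\mu)$, then $\mu\in\Lambda$.
\end{lemma}

\begin{proof}
Clearly $\mu\in W\lambda$. The module $X^*$ is killed by $\sigma(\Jm)=\Jm$. So if $X^*$ has a nonzero $\mf n$-invariant vector of weight $\nu-\rho$, then $\Jm$ kills $L(\nu)$, and $\nu$ is integrally dominant by Theorem \ref{t:prim}(1). Taking a nonzero $\varphi=\varphi_\ell|_X$, we see that $\mu$ is integrally dominant.

Suppose that $k=\la\mu,\alpha\ra$ is an integer for some simple root $\alpha$. Then $k>0$, and $f_\alpha^k\varphi$ is $\mf n$-invariant of weight $s_\alpha\mu-\rho$. Since $s_\alpha\mu$ is not integrally dominant, $f_\alpha^k\varphi=0$. Thus $\varphi$ generates a finite dimensional module for the subalgebra $\mf{sl}_2$ attached to $\alpha$. Dually, $X$ has a nonzero finite dimensional quotient as an $\mf{sl}_2$-module. On this quotient $e_\alpha-f_\alpha$ has eigenvalues in $i\Z$. But $X$ is genuine, so by (C1) the element $e_\alpha-f_\alpha\in\mf k$ acts semisimply on $X$ with eigenvalues in $i(\frac12+\Z)$. This is a contradiction.

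As $2\mu\in P$, it follows that $\la\mu,\alpha\ra\in\frac12+\Z$ for every simple $\alpha$. Hence $\mu-\lambda\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
Each $\psi_\lambda^\mu J(\delta)$ with $\mu\in\Lambda$ is small, by Proposition \ref{p:exist}, \eqref{e:inv} and \eqref{e:small}. Conversely, let $X$ be small. By (P2) and Lemma \ref{l:key}, it embeds in some $I(\delta',\mu)$ with $\mu\in\Lambda$. By \eqref{e:ps}, $\psi_\mu^\lambda X$ is an irreducible submodule of some $I(\delta,\lambda)$, so it is $J(\delta)$. Therefore $X\cong\psi_\lambda^\mu J(\delta)$.
\end{proof}

\section{Real Associated Varieties of Small Representations}

\subsection{The orbit $\Or$ and its real forms}
We choose a set $S$ of pairwise nonadjacent simple roots as follows, and put $e_S=\sum_{\alpha\in S}e_\alpha$. For $n=2m$ or $2m+1$, take $\{\alpha_1,\alpha_3,\dots,\alpha_{2m-1}\}$ in type $A_{n-1}$, and $\{\alpha_1,\alpha_3,\dots,\alpha_{2m-3},\alpha_{n-1},\alpha_n\}$ in type $D_n$. Take any three nonadjacent nodes in $E_6$, and any four in $E_7$ and $E_8$. Table \ref{tab} records the orbit of $e_S$, its dimension, the codimension of its boundary, and the number $r$ of its real forms for $G$. These data are taken from \cite[Chapters 5, 6, 8 and 9]{CM}.

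\begin{table}[ht]
\caption{}\label{tab}
\small
\begin{tabular}{ccccccc}
Type&$\Delta(\lambda)$&$P/R$&$G_\C\cdot e_S$&dimension&codim.&$r$\\\hline
$A_{2m-1}$&$A_{m-1}\times A_{m-1}$&$\Z/2m$&$[2^m]$&$2m^2$&$2$&$2$\\
$A_{2m}$&$A_m\times A_{m-1}$&$\Z/(2m+1)$&$[2^m\,1]$&$2m(m+1)$&$4$&$1$\\
$D_{2m}$&$D_m\times D_m$&$(\Z/2)^2$&$[3\,2^{2m-2}\,1]$&$4m^2$&$4$&$4$\\
$D_{2m+1}$&$D_{m+1}\times D_m$&$\Z/4$&$[3\,2^{2m-2}\,1^3]$&$4m(m+1)$&$\ge4$&$2$\\
$E_6$&$A_5\times A_1$&$\Z/3$&$3A_1$&$40$&$\ge4$&$1$\\
$E_7$&$A_7$&$\Z/2$&$4A_1$&$70$&$\ge4$&$2$\\
$E_8$&$D_8$&$0$&$4A_1$&$128$&$\ge4$&$1$
\end{tabular}
\end{table}

\begin{lemma}\label{l:orbit}
We have $\Or=G_\C\cdot e_S$. This orbit has $p$ real forms, and the automorphisms of $\mf g_\R$ permute them transitively.
\end{lemma}

\begin{proof}
Let $v\in L(\lambda)$ be the highest weight vector. Suppose that some $\mf h$-weight vector $a\in\Jm$ has a symbol which is nonzero at $e_S$. Use the Poincar\'e--Birkhoff--Witt theorem to write $av=a'v$ with $a'\in U(\mf n^-)$. Then $a'$ involves a monomial $\prod_{\alpha\in S}f_\alpha^{k_\alpha}$. This monomial spans its weight space in $U(\mf n^-)$, so $a'$ is a nonzero multiple of it. But $v$ has weight $-\frac12$ for each of the commuting copies of $\mf{sl}_2$ attached to $S$, so $a'v\neq0$. This contradicts $\Jm v=0$. Hence $e_S\in\overline\Or$. In each row of the table the dimension equals $|\Delta|-|\Delta(\lambda)|$, so $e_S\in\Or$. In each row we also have $r=p$.

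Transitivity is visible in the parametrization of \cite[Chapter 9]{CM}. In type $A_{2m-1}$ the two real forms are conjugate under $GL(2m,\R)$. In type $D_n$ the real forms make up two $O(n,n)$-orbits, distinguished by the sign of the row of length $3$. These are exchanged by a linear map which negates the quadratic form. In type $E_7$ the two real forms have mirror image weighted Dynkin diagrams for $\mf k=\mf{sl}_8$, and the outer automorphism of $\mf g_\R$ induces the diagram automorphism of $\mf k$.
\end{proof}

\subsection{Matching representations with real forms}

\begin{lemma}\label{l:one}
Some small representation has as its associated variety the closure of a single real form of $\Or$.
\end{lemma}

\begin{proof}
Outside type $A_{2m-1}$, any $J(\delta)$ will do, by Theorem \ref{t:vogan} and Table \ref{tab}.

Let $G=SL(2m,\R)$. An orthogonal complex structure on $\R^{2m}$ defines a $\theta$-stable parabolic subalgebra $\mf q$, with Levi subgroup $\{g\in GL(m,\C):|\det g|=1\}$. The inverse image of this group in $\tu G$ has the genuine unitary character $\det^{1/2}$. Its differential is $\omega/2$, where $\omega=(\frac12,\dots,\frac12;-\frac12,\dots,-\frac12)$ is the $m$th fundamental weight. The cohomologically induced module $A_{\mf q}(\omega/2)$ is irreducible and genuine, with infinitesimal character $\nu=\rho+\omega/2$ \cite[Theorem 5.3]{VZ}. As for any such module in the good range, its associated variety is the moment map image of the conormal bundle of a closed $K_\C$-orbit in the variety of conjugates of $\mf q$ (see \cite{BB}). That variety is a Grassmannian of dimension $m^2$. So the associated variety is irreducible, of dimension at most $m^2=\frac12\dim\Or$.

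Put $\rho_m=(\frac{m-1}2,\dots,-\frac{m-1}2)$. The weight $\nu'=\nu-m\omega=(\rho_m;\rho_m)+\omega/2$ is a permutation of $\rho/2$. Both $\nu$ and $\nu'$ are regular and integrally dominant. By \eqref{e:inv} and \eqref{e:small}, $\psi_\nu^{\nu'}A_{\mf q}(\omega/2)$ is small and has irreducible associated variety.
\end{proof}

\begin{proposition}\label{p:av}
Each $\AV(J(\delta))$ is the closure of a single real form $\Or_\delta$ of $\Or$, and $\delta\mapsto\Or_\delta$ is a bijection onto the set of real forms.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the set of associated varieties of small representations. By Theorem \ref{t:class} and \eqref{e:inv}, the map $\delta\mapsto\AV(J(\delta))$ is onto $\mathcal V$, so $|\mathcal V|\le p$.

An automorphism of $\mf g_\R$ may be adjusted by an inner one to commute with $\theta$. It lifts to $\tu G$, which is the only connected double cover of $G$. It fixes the infinitesimal character $\rho/2$, and hence $\Jm$. So it permutes the small representations and preserves $\mathcal V$. By Lemmas \ref{l:orbit} and \ref{l:one}, $\mathcal V$ contains the closures of all $p$ real forms. It therefore contains nothing else, and the map is bijective.
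\end{proof}

\section{The Correspondence with Pairs $(\chi,\Or_\R)$}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:class}, the map $\Phi:(\mu,\delta)\mapsto\psi_\lambda^\mu J(\delta)$, with $\mu\in\Lambda$, is onto $\Smal$. By \eqref{e:inv} and Proposition \ref{p:av}, $\xi$ is well defined and
\[
\xi\Phi(\mu,\delta)=\bigl(\chi_\delta\otimes(\mu-\lambda),\ \Or_\delta\bigr).
\]
The second entry runs once through the real forms as $\delta$ varies. Fix $\delta$ and put $C=P/R$. By Lemma \ref{l:Lambda} and Section \ref{s:center}, the first entry, as a function of $\mu$, is identified with the natural homomorphism
\[
C[2]\longrightarrow C/2C ,
\]
where $C[2]$ is the $2$-torsion subgroup. These two groups have the same order. The kernel is $C[2]\cap2C$, which is trivial exactly when $C$ has no element of order $4$.

If there is no such element, $\xi\Phi$ is bijective. Since $\Phi$ is surjective, $\xi$ is then bijective. If there is one, $\xi\Phi$ is not surjective, and neither is $\xi$. By Table \ref{tab}, the second case occurs only in type $A_{n-1}$ with $4\mid n$ and in type $D_{2m+1}$.
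\end{proof}

\end{document}
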